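\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\newcommand{\dual}{^\circ}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{An estimate beyond Mahler's for bodies between two ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a symmetric convex body $K\subset\R^n$ within Banach--Mazur
distance $d$ of the Euclidean unit ball $B$ satisfies
$$(\Vol K)(\Vol K\dual)\ge \frac{(\Vol B)^2}{\Lambda(d^2)^n},$$
where $\Lambda$ is an explicit function with $\Lambda(1)=1$ and
$\Lambda(d^2)<\min(d,\pi/2)$ for $d>1$. For each fixed $d$, this exceeds
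Mahler's bound $4^n/n!$ by a factor that is exponential in $n$. We also obtain
an exponential gain for the subspaces of any superreflexive Banach space. The
proofs rest on a weighted form of OpenAI's recent proof of Mahler's bound.
\end{abstract}

\maketitle

Throughout, $V=\R^n$ and its dual $V^*$ carry Lebesgue measure. The word
\emph{body} means a compact convex set $K=-K$ with nonempty interior, and all
ellipsoids are centered at the origin. The \emph{polar} of a body $K\subset V$ is
$$K\dual=\{y\in V^* : |y(x)|\le 1\text{ for all }x\in K\}.$$
Writing $b_n$ for the volume of the Euclidean unit ball, we normalize the volume
product as
$$M(K)=\frac{(\Vol K)(\Vol K\dual)}{b_n^2}.$$
This is a linear invariant with $M(K\dual)=M(K)$, and it equals $1$ for
ellipsoids. Finally, we set $\Lambda(t)=\sqrt t$ for $0\le t\le 1$ and continue
$\Lambda$, one unit interval at a time, by the rule
\begin{equation}\label{e:Lambda}
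\Lambda(t)=\sqrt t-\frac1\pi\int_1^t\frac{\sqrt{u-1}}{u}\,\Lambda(t-u)\,du
\qquad(t>1).
\end{equation}
For instance, $\Lambda(d^2)=d-(d-1)^2/2$ when $1\le d\le\sqrt2$.

Our main result is the following lower bound.

\begin{theorem}\label{t:main}
Let $K$ be an $n$-dimensional body lying between ellipsoids
$E_1\subseteq K\subseteq E_2$, and let $r_1,\dots,r_n$ be the semiaxes of $E_2$
in the Euclidean norm whose unit ball is $E_1$. Then for every $d\ge1$,
$$M(K)\ge\Lambda(d^2)^{-n}\prod_{j=1}^n\min(1,d/r_j).$$
The function $\Lambda$ is nondecreasing, and for $d>1$ it satisfies
\begin{equation}\label{e:bounds}
\Lambda(d^2)<d,\qquad \Lambda(d^2)<\frac\pi2\Bigl(1-\frac23e^{-d^2}\Bigr).
\end{equation}
\end{theorem}

The product over $j$ disappears if $E\subseteq K\subseteq dE$ for some ellipsoid
$E$, that is, if $K$ is within Banach--Mazur distance $d$ of an ellipsoid. To
remove the normalization, note that
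\begin{equation}\label{e:gamma}
\frac{4^n}{n!\,b_n^2}=\gamma_n\Bigl(\frac2\pi\Bigr)^n,
\qquad\text{where }1\le\gamma_n\le\sqrt{\pi n}.
\end{equation}
(The duplication formula gives
$\gamma_n=\sqrt\pi\,\Gamma(\frac n2+1)/\Gamma(\frac{n+1}2)$, and the bounds
follow from the log-convexity of $\Gamma$.)

\begin{corollary}\label{c:main}
If an $n$-dimensional body $K$ is within Banach--Mazur distance $d$ of an
ellipsoid, then
$$(\Vol K)(\Vol K\dual)\ge\frac{b_n^2}{\Lambda(d^2)^n}
\ge\frac{4^n}{n!}\cdot\frac{\exp\bigl(\frac23e^{-d^2}n\bigr)}{\sqrt{\pi n}}.$$
\end{corollary}

In the setting of Theorem~\ref{t:main}, Kuperberg \cite{K92} proved that
$M(K)\ge(2\log_2r)^{-n}$, where $r=(r_1\cdots r_n)^{1/n}$ is assumed to be at
least $2$. For arbitrary bodies, Bourgain and Milman \cite{BM} proved that
$M(K)\ge C^{-n}$ with an absolute constant $C$, and Kuperberg \cite{K08} later
obtained $C=2$. A recent preprint of OpenAI \cite{O1} proves Mahler's conjectured
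inequality
$$(\Vol K)(\Vol K\dual)\ge\frac{4^n}{n!},$$
which is an equality for cubes. By \eqref{e:gamma}, the best constant is
therefore $C=\pi/2$. In the opposite direction, Santal\'o \cite{Sa} showed that
$M(K)\le1$.

Thus, for bodies within distance $d$ of an ellipsoid, the best base known to us
was the smaller of $\pi/2$ and the trivial value $d$. Theorem~\ref{t:main}
improves on it strictly for every $d>1$, and it is exact at $d=1$. It also
implies the estimate of \cite{K92}, on taking $d=\max r_j$. When the two
ellipsoids are homothetic, it replaces $2\log_2r$ by $\Lambda(r^2)<\pi/2$.

Two limitations should be stated. First, the gain over Mahler's bound depends on
the individual $r_j$. We do not obtain a gain that depends only on their
geometric mean $r$. Second, we do not know the true order of the gain for large
$d$. Corollary~\ref{c:main} is better than Mahler's bound for $d$ up to about
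$\sqrt{\log n}$, while cubes and their $\ell_2$-powers show only that $e^{-d^2}$
cannot be replaced by anything of larger order than $(\log d)/d^2$.

The method also applies to some bodies that are far from ellipsoids. Recall that
a Banach space is \emph{superreflexive} if and only if it has an equivalent
uniformly convex norm \cite{En}.

\begin{theorem}\label{t:convex}
\textup{(a)} Let $0<\alpha\le\pi/2$. If the norm of an $n$-dimensional body $K$,
or the norm of $K\dual$, satisfies
\begin{equation}\label{e:2convex}
\|y+v\|^2+\|y-v\|^2\ge2\|y\|^2+2(\sin\alpha)^2\|v\|^2
\end{equation}
for all $y$ and $v$, then
$$M(K)^{1/n}\ge\frac2\pi(\cos\alpha+\alpha\sin\alpha).$$

\textup{(b)} For every superreflexive space $X$ there is a $\delta>0$ such that
$M(K)^{1/n}\ge2/\pi+\delta$ whenever $K$ is the unit ball of an $n$-dimensional
subspace of $X$.
\end{theorem}

Inequality \eqref{e:2convex} passes to subspaces and quotients. For $1<p\le2$ it
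holds in $L_p$ and in the Schatten class $S_p$ with $(\sin\alpha)^2=p-1$
\cite{BCL}. By duality, part (a) therefore covers all subspaces of quotients of
these spaces for $1<p<\infty$, with $(\sin\alpha)^2=\min(p-1,1/(p-1))$.

The analytic half of the argument is adapted from OpenAI's papers \cite{O1,O2}.
They apply a holomorphic mass estimate (Lemma~\ref{l:mass} below) to high powers
of the inverse of one conformal map, the one that Gross \cite{Gr} associates with
the uniform distribution. The slice integrals $J_m$ below, and the monotone map
built from them, come from \cite{O2}. We use Gross's construction for a
different density on each linear functional, which yields the weighted
inequality of Proposition~\ref{p:weighted}. (For arcsine weights, that inequality
is closely related to Baran's formula for the equilibrium measure of a body
\cite{Ba}.)

The gain comes from the choice of weights. We arrange that the heavily weighted
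functionals at each point cluster around a bounded number of vectors, so that
their extra weight costs only a polynomial factor in volume. The clusters are
produced by peeling small slices from $K\dual$, as in the dentability index of
Banach space theory \cite{La}.

Three standard facts will be needed. First, let $K\times_2L$ be the body with
norm $(\|x\|_K^2+\|x'\|_L^2)^{1/2}$. Its polar is $K\dual\times_2L\dual$, and the
ratio $(\Vol K)/b_{\dim K}$ is multiplicative under $\times_2$. Hence
$$M(K\times_2L)=M(K)M(L).$$
We call $K\times_2\cdots\times_2K$ an \emph{$\ell_2$-power} of $K$. Second, if
$C$ is an $n$-dimensional body, $Z$ is a $j$-dimensional subspace, and $C/Z$ is
the projection of $C$ along $Z$, then
\begin{equation}\label{e:RS}
\Vol C\le(\Vol C/Z)(\Vol C\cap Z)\le\binom nj\Vol C.
\end{equation}
The left inequality holds because central sections are largest, and the right
one is due to Rogers and Shephard \cite{RS1}. Third, if the points of a bounded
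set move parallel to a fixed line, with constant and bounded velocities, then
the volume of their convex hull is a convex function of time \cite{RS2}.

The first lemma is the mass estimate of \cite[Section~4]{O1}, a special case of
the theory of generalized Lelong numbers \cite{De}.

\begin{lemma}\label{l:mass}
Let $\Omega\subset\C^n$ be open and let $f:\Omega\to\C^N$ be holomorphic, with
$f^{-1}(0)=\{0\}$ and with $\{|f|^2\le\rho\}$ compact for each $\rho<1$. Suppose
that $f(z)=H(z)+O(|z|^{m+1})$, where $H$ is a homogeneous polynomial map of degree
$m$ that vanishes only at $0$. Then
$$\int_{|f|<1}\det\bigl((Df)^*Df\bigr)\ge\frac{(\pi m)^n}{n!}.$$
\end{lemma}

\begin{proof}
Put $d^c=\frac i4(\bar\partial-\partial)$ and $\beta_f=d^c\log|f|^2$. If $\rho<1$
is a regular value of $|f|^2$, then Stokes' theorem gives
$$n!\int_{|f|^2<\rho}\det\bigl((Df)^*Df\bigr)=\int_{|f|^2<\rho}(dd^c|f|^2)^n
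=\rho^n\int_{|f|^2=\rho}\beta_f\wedge(d\beta_f)^{n-1}.$$
Since $\log|f|^2$ is plurisubharmonic, $(d\beta_f)^n\ge0$ away from $0$. So the
last integral is at least the integral of the same form over a small sphere about
$0$. As the sphere shrinks, this converges, by rescaling, to the integral of
$\beta_H\wedge(d\beta_H)^{n-1}$ over the unit sphere.

The form $\beta_H$ has integral $\pi m$ on each Hopf circle. The function
$\log|H|^2-m\log|z|^2$ descends to $\C P^{n-1}$, so $d\beta_H$ descends to a form
cohomologous to $m$ times the Fubini--Study form $dd^c\log|z|^2$. The top power
of the Fubini--Study form has integral $\pi^{n-1}$. The limit is therefore
$(\pi m)^n$. Now let $\rho\to1$ through regular values.
\end{proof}

\begin{lemma}\label{l:plane}
Let $w$ be an even polynomial that is positive on $[-a,a]$, with
$\int_0^aw=\pi/2$. There is a bounded domain
$$D=\{t+iu : |t|<a,\ |u|<\lambda(t)\},\qquad\lambda>0,$$
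and a conformal map $g$ of $D$ onto the unit disk, with $g(0)=0$, such that the
functions
$$J_m(t+iu)=m\int_0^u|g(t+is)|^{2m-2}\,|g'(t+is)|^2\,ds$$
satisfy
$$|J_m(t+iu)|\le\tfrac12w(t)\,|g(t+iu)|^{2m}+e_m(t),$$
where $e_m\ge0$ and $e_m\to0$ in $L^1(-a,a)$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Define $\xi:[0,\pi]\to[-a,a]$ by $\int_{\xi(\theta)}^aw=\theta$. This function is
real analytic, with $\xi'=-1/w(\xi)$ and $\xi(\pi-\theta)=-\xi(\theta)$. Hence
$\xi(\theta)=\sum_{k\ge1}c_k\cos k\theta$, where
$$c_k=\frac2{\pi k}\int_0^\pi|\xi'(s)|\sin ks\,ds=O(k^{-2}).$$
The function $F(\zeta)=\sum c_k\zeta^k$ is continuous on the closed unit disk,
and $F(e^{\pm i\theta})=\xi(\theta)\pm i\eta(\theta)$, where
$$\eta(\theta)=\sum_{k\ge1}c_k\sin k\theta
=\frac1\pi\int_0^\pi|\xi'(s)|\,
\log\left|\frac{\sin\frac{\theta+s}2}{\sin\frac{\theta-s}2}\right|ds.$$
The logarithm is positive for $0<\theta,s<\pi$, so $\eta>0$ on $(0,\pi)$ and $F$
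is injective on the circle. By the argument principle, $F$ maps the disk
conformally onto the domain $D$ given by $\lambda(\xi(\theta))=\eta(\theta)$.

Let $g=F^{-1}$. It commutes with conjugation, so $J_m$ is odd in $u$ and $|g|$ is
even in $u$. Schwarz reflection, applied to $F(e^{i\theta})-\xi(\theta)$, extends
$F$ across the open upper semicircle, and $F'\ne0$ there because $\xi'\ne0$. So
$g$ extends across the open upper arc of $\partial D$. On that arc,
$g(t+i\lambda(t))=\exp(i\int_t^aw)$, and differentiation gives
$ig'/g=w/(1+i\lambda')$. Thus, on the arc,
$$\partial_u\log|g|=\frac w{1+\lambda'^2}>0,\qquad
\omega:=\frac{|g'/g|^2}{\partial_u\log|g|}=w.$$

Now define
$$e_m(t)=\sup_{0\le u<\lambda(t)}
\bigl|J_m(t+iu)-\tfrac12w(t)|g(t+iu)|^{2m}\bigr|.$$
Fix $t$ and $\eps>0$. On some interval $u_0\le u<\lambda(t)$, the function $|g|$
is increasing and $|\omega-w(t)|<\eps$, and there
$\partial_uJ_m=\frac12\omega\,\partial_u|g|^{2m}$. On $0\le u\le u_0$, both $J_m$
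and $|g|^{2m}$ tend to $0$ uniformly, because $\max|g|<1$. It follows that
$\limsup e_m(t)\le\eps/2$. So $e_m\to0$ pointwise.

In particular, $T_m(t)=J_m(t+i\lambda(t))$ tends to $w(t)/2$. By the change of
variables $\zeta=g(t+iu)$,
$$\int_{-a}^aT_m=\int_{|\zeta|<1,\ \operatorname{Im}\zeta>0}m|\zeta|^{2m-2}
=\frac\pi2=\int_{-a}^a\frac w2.$$
Scheff\'e's lemma gives $T_m\to w/2$ in $L^1$. Since $e_m\le T_m+w/2$, the $e_m$
are uniformly integrable, and so they tend to $0$ in $L^1$.
\end{proof}

With $a_j=1$ and $w_j=1$, the next statement is Mahler's inequality for
polytopes.

\begin{proposition}\label{p:weighted}
Let $y_1,\dots,y_N$ be nonzero vectors that span $V^*$. For each $j$, let
$w_j\ge0$ be an even integrable function on a bounded interval $(-a_j,a_j)$, with
$\int_0^{a_j}w_j\ge A>0$. Put $Q=\{x : |y_j(x)|<a_j\text{ for all }j\}$. Then
$$I(w):=\int_Q\Vol\conv\{\pm w_j(y_j(x))\,y_j : 1\le j\le N\}\,dx
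\ge\frac{(4A)^n}{n!}.$$
\end{proposition}

\begin{proof}
The functional $I$ makes sense for all nonnegative integrable $w_j$. It is
monotone, and homogeneous of degree $n$. It is also continuous in $L^1$. Indeed,
Carath\'eodory's theorem bounds its integrand by
$$\frac{2^n}{n!}\sum_{|S|=n}|\det(y_j)_{j\in S}|\prod_{j\in S}w_j(y_j(x)),$$
which is integrable on $Q$, and an $L^1$-convergent sequence has a dominated
subsequence that converges almost everywhere. We may therefore assume that
$A=\pi/2$ and that each $w_j$ is as in Lemma~\ref{l:plane}. Let $D_j$, $g_j$,
$J_{j,m}$ and $e_{j,m}$ be given by that lemma.

Extend the $y_j$ complex-linearly, and set
$$\Omega=\{z\in\C^n : y_j(z)\in D_j\text{ for all }j\},\qquad
f(z)=\bigl(g_j(y_j(z))^m\bigr)_{j=1}^N.$$
Because the $y_j$ span, $f$ satisfies the hypotheses of Lemma~\ref{l:mass}, with
$H_j(z)=(g_j'(0)y_j(z))^m$. The real part of each point of $\Omega$ lies in $Q$.
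For $x\in Q$, let $U_x$ be the set of $v\in V$ such that $x+iv\in\Omega$ and
$|f(x+iv)|<1$. Define $\Phi_x:U_x\to V^*$ by
$$\Phi_x(v)=\sum_jJ_{j,m}\bigl(y_j(x)+iy_j(v)\bigr)\,y_j.$$
Each $J_{j,m}$ is strictly increasing in $u$, so
$(\Phi_x(v)-\Phi_x(v'))(v-v')>0$ for $v\ne v'$. Hence $\Phi_x$ is injective. Its
derivative is
$$\sum_jm|g_j|^{2m-2}|g_j'|^2\,y_j\otimes y_j=\frac1m(Df)^*Df,$$
so Lemma~\ref{l:mass} and Fubini's theorem give
\begin{equation}\label{e:image}
\int_Q\Vol\Phi_x(U_x)\,dx\ge\frac{\pi^n}{n!}.
\end{equation}

Fix $\eps>0$. By Lemma~\ref{l:plane},
$$|J_{j,m}|\le\bigl(|f_j|^2+\eps\bigr)\bigl(\tfrac12w_j+e_{j,m}/\eps\bigr),$$
where $w_j$ and $e_{j,m}$ are evaluated at $y_j(x)$. The first factors sum to
less than $1+N\eps$. Therefore
$$\Phi_x(U_x)\subseteq(1+N\eps)\conv\{\pm(\tfrac12w_j+e_{j,m}/\eps)\,y_j\},$$
and \eqref{e:image} yields
$(1+N\eps)^nI(\frac12w+e_m/\eps)\ge\pi^n/n!$. Letting $m\to\infty$ and then
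$\eps\to0$, we obtain $I(w)\ge(2\pi)^n/n!$.
\end{proof}

We now isolate what is required of the weights. Let $A>0$, $h\ge1$ and $k\ge0$. A
\emph{weighting of type $(A,h,k)$} for a body $K$ consists of a set
$Y\subseteq K\dual\setminus\{0\}$ and, for each $y\in Y$, a number $a_y>0$ and an
even measurable function $w_y:[-a_y,a_y]\to[0,h]$, such that:
\begin{enumerate}
\item[(i)] $\int_0^{a_y}w_y\ge A$ for all $y\in Y$;
\item[(ii)] the set $Q=\{x : |y(x)|\le a_y\text{ for all }y\in Y\}$ lies in $K$;
\item[(iii)] for each $x\in Q$ there is a subspace $Z_x\subseteq V^*$ of dimension
at most $k$ such that $w_y(y(x))\,y\in K\dual+Z_x$ for all $y\in Y$.
\end{enumerate}

\begin{lemma}\label{l:criterion}
If every $\ell_2$-power of an $n$-dimensional body $K$ has a weighting of one
fixed type $(A,h,k)$, then $M(K)^{1/n}\ge2A/\pi$.
\end{lemma}

\begin{proof}
Take a weighting for $K$. By Lindel\"of's theorem, countably many of the slabs
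$|y(x)|\le a_y$ already have intersection $Q$. Since $Q$ is bounded, there are
finite spanning sets $Y'\subseteq Y$ whose slabs intersect in polytopes $Q'$ with
$\Vol(Q'\setminus Q)$ arbitrarily small.

For $x\in Q'$, let $C(x)=\conv\{\pm w_y(y(x))y : y\in Y'\}$. This set always lies
in $hK\dual$. If $x\in Q$, it lies in $(K\dual+Z_x)\cap hK\dual$, and the two
halves of \eqref{e:RS} give
$$\Vol C(x)\le(\Vol K\dual/Z_x)(\Vol hK\dual\cap Z_x)\le(hn)^k\Vol K\dual.$$
By Proposition~\ref{p:weighted},
$$\frac{(4A)^n}{n!}\le
\bigl((hn)^k\Vol K+h^n\Vol(Q'\setminus Q)\bigr)\Vol K\dual.$$
With \eqref{e:gamma}, this shows that $M(K)\ge(hn)^{-k}(2A/\pi)^n$. The same
argument for the $N$th $\ell_2$-power gives
$M(K)^N\ge(hnN)^{-k}(2A/\pi)^{nN}$. Take $nN$th roots and let $N\to\infty$.
\end{proof}

In the proof of Theorem~\ref{t:main}, condition (i) becomes an integral equation
of Abel type with kernel
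$$\kappa(u)=\max(1,u^{-1/2}).$$
Its solution is familiar in probability, as the density of the starting time of
the first Brownian excursion longer than $1$; see \cite[Proposition~2.3]{PT}. We
derive what we need directly.

\begin{lemma}\label{l:abel}
There is a continuous probability density $p$ on $(0,\infty)$ such that
$p(t)\le p_0(t):=1/(\pi\sqrt t)$ and
\begin{equation}\label{e:abel}
\int_0^t\kappa(t-s)\,p(s)\,ds=1\qquad(t>0).
\end{equation}
Its distribution function is $P=\frac2\pi\Lambda$. Moreover, \eqref{e:bounds}
holds for $d>1$.
\end{lemma}

\begin{proof}
Denote Laplace transforms by hats, and let $\nu(u)=\frac12u^{-3/2}$ for $u>1$ and
$\nu(u)=0$ otherwise. For $z>0$,
$$z\hat\kappa(z)=1+\frac12\int_0^1(1-e^{-zu})\,u^{-3/2}\,du
=\sqrt{\pi z}+\hat\nu(z).$$
The middle expression is positive, has a completely monotone derivative, and
equals $1$ at $z=0$. Its reciprocal is therefore completely monotone, and by
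Bernstein's theorem it is the Laplace transform of a probability measure $\mu$
on $[0,\infty)$ \cite[XIII.4]{Fe}. Since $\hat p_0=(\pi z)^{-1/2}$, the last
expression shows that $\hat\mu=\hat p_0-\hat p_0\hat\nu\hat\mu$. So $\mu$ has the
density
$$p=p_0-q*\mu,\qquad\text{where }
q(t)=(p_0*\nu)(t)=\frac{\sqrt{\max(t-1,0)}}{\pi t}.$$
The function $q$ is bounded, continuous and nonnegative. Hence $p$ is continuous,
$p=p_0$ on $(0,1]$, and $p<p_0$ on $(1,\infty)$. Integration gives
$P=\frac2\pi\sqrt t-q*P$, which is \eqref{e:Lambda} for $\frac\pi2P$. Thus
$\Lambda=\frac\pi2P$ is nondecreasing, and $\Lambda(t)<\sqrt t$ for $t>1$. The
function $\kappa*p$ is continuous on $(0,\infty)$ and has Laplace transform $1/z$,
which proves \eqref{e:abel}.

It remains to show that $R=1-P$ satisfies $R(t)>\frac23e^{-t}$. This is clear at
$t=0$. For $t=s^2$ with $0<s\le1$,
$$e^tR(t)>(1+s^2)(1-\tfrac23s)=\tfrac23+\tfrac13(1-s)(1-s+2s^2)\ge\tfrac23.$$
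For $t>1$, equation \eqref{e:abel} and Fubini's theorem give
$$R(t)=\int_0^1(u^{-1/2}-1)\,p(t-u)\,du
=\frac12\int_0^1\bigl(R(t-u)-R(t)\bigr)u^{-3/2}\,du.$$
If there were a first $t>1$ with $R(t)=\frac23e^{-t}$, we would have
$R(t-u)\ge e^uR(t)$ for $0<u<1$, and hence
$$1\ge\frac12\int_0^1(e^u-1)\,u^{-3/2}\,du>\frac12\int_0^1u^{-1/2}\,du=1.$$
This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose first that $K$ is within distance $d$ of an ellipsoid. Then $V^*$ has a
Euclidean norm $|\cdot|$ whose unit ball $B$ satisfies
$$B\subseteq K\dual\subseteq dB.$$
This property is inherited by $\ell_2$-powers. Fix $0<\eps<1$. We construct a
weighting whose type depends only on $d$ and $\eps$.

Let $a(s)=P(s)/P(d^2)$ for $s\ge0$, and put
$$Y=\{y\in K\dual : |y|\ge1\},\qquad a_y=a(|y|^2).$$
Set $w_y(0)=0$. If $0<|t|\le a_y$, there is a unique integer $j\ge0$ with
$a(j\eps)<|t|\le a((j+1)\eps)$. It satisfies $j\eps<|y|^2$, and we set
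$$w_y(t)=\kappa\bigl(\max(\eps,\,|y|^2-j\eps)\bigr)\le\eps^{-1/2}.$$

To verify (i), write $\tau=|y|^2\ge1$. If $j\eps\le s\le\min((j+1)\eps,\tau)$,
then $\max(\eps,\tau-j\eps)\le\tau-s+\eps$. Since $\kappa$ is nonincreasing,
$$\int_0^{a_y}w_y\ge\frac1{P(d^2)}\int_0^\tau\kappa(\tau-s+\eps)\,p(s)\,ds
\ge\frac{1-\delta_\eps}{P(d^2)},$$
where
$$\delta_\eps=\int_0^1\bigl(\kappa(u)-\kappa(u+\eps)\bigr)\,p_0(1-u)\,du.$$
Here we used \eqref{e:abel}, the fact that $\kappa$ is constant on $[1,\infty)$,
and the bound $p(\tau-u)\le p_0(1-u)$. By dominated convergence,
$\delta_\eps\to0$ as $\eps\to0$.

To verify (ii), let $x\in Q$. Then
\begin{equation}\label{e:all}
|y(x)|\le a(|y|^2)\qquad\text{for all }y\in K\dual.
\end{equation}
For $|y|\ge1$ this is the definition of $Q$. For $|y|<1$ it follows by
homogeneity, because $Y$ contains the unit sphere and $a(|y|^2)=|y|\,a(1)$. As
$a(|y|^2)\le a(d^2)=1$, we conclude that $x\in K$.

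To verify (iii), let $x\in Q$ and consider the slices
$$S_j=\{y\in K\dual : y(x)>a(j\eps)\},\qquad0\le j\eps<d^2.$$
They are convex, and \eqref{e:all} shows that $|y|^2>j\eps$ on $S_j$. If $S_j$ is
nonempty, let $c_j$ be the point of least norm in its closure. Then
$\langle y-c_j,c_j\rangle\ge0$ on $S_j$, so
\begin{equation}\label{e:cluster}
|y-c_j|^2\le|y|^2-|c_j|^2\le|y|^2-j\eps\qquad(y\in S_j).
\end{equation}
Let $Z_x$ be the span of the $c_j$; its dimension is at most
$\lceil d^2/\eps\rceil$. Now take $y\in Y$ and put $w=w_y(y(x))$. The case
$y(x)=0$ is trivial, so after a change of sign we may assume that
$a(j\eps)<y(x)\le a((j+1)\eps)$ for some $j$. Then $y\in S_j$. If $w=1$, then
$wy\in K\dual$. Otherwise $w\le(|y|^2-j\eps)^{-1/2}$, and \eqref{e:cluster} gives
$w(y-c_j)\in B\subseteq K\dual$. In both cases $wy\in K\dual+Z_x$.

Applying Lemma~\ref{l:criterion} and letting $\eps\to0$, we obtain
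\begin{equation}\label{e:homothetic}
M(K)^{1/n}\ge\frac2{\pi P(d^2)}=\frac1{\Lambda(d^2)}.
\end{equation}

In the general case, choose coordinates in which $E_1$ is the unit ball and the
axes of $E_2$ are the coordinate axes. Let $E$ be the coaxial ellipsoid with
semiaxes $\rho_j=\max(1,r_j/d)$, and let $L=\conv(K\cup E)$. Then
$E\subseteq L\subseteq dE$, so \eqref{e:homothetic} applies to $L$. Since
$L\dual\subseteq K\dual$, it is enough to prove that
\begin{equation}\label{e:stretch}
\Vol L\le\rho_1\cdots\rho_n\Vol K.
\end{equation}

Let $T_s$ multiply the first coordinate by $s$, and put
$v(s,t)=\Vol\conv(T_sK\cup T_tE_1)$. By the third standard fact, $v$ is convex on
$\R^2$. It satisfies $v(cs,ct)=|c|\,v(s,t)$, and it is even in $t$, hence also in
$s$. Therefore $v(0,1)\le v(1,1)=\Vol K$, and
$$v(1,\rho_1)\le v(1,1)+(\rho_1-1)\,v(0,1)\le\rho_1\Vol K.$$
Replace $E_1$ by $T_{\rho_1}E_1$ and $K$ by $\conv(K\cup T_{\rho_1}E_1)$, and
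repeat this step for each of the other coordinates. The result is
\eqref{e:stretch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:convex}]
Since $M(K)=M(K\dual)$, we may assume in both parts that the hypothesis concerns
the norm $\|\cdot\|$ of $K\dual$.

(a) Put $\sigma=\sin\alpha$ and fix $h\ge1$. Take $Y=K\dual\setminus\{0\}$,
$a_y=1$, and
$$w_y(t)=\min\Bigl(h,\ \max\bigl(1,\ \sigma/\sqrt{1-t^2}\bigr)\Bigr),$$
so that $Q=K$. Write a given $x\in K$ as a multiple of some $e\in\partial K$, and
choose $c\in K\dual$ with $c(e)=1$. For a real number $\tau$ and for $v\in V^*$
with $v(e)=0$, let $\psi(v)=\|\tau c+v\|^2-\tau^2$. Then $\psi\ge0$ and
$\psi(0)=0$. Inequality \eqref{e:2convex}, applied to $\tau c+v/2$ and $v/2$,
gives
$$\psi(v)\ge2\psi(v/2)+\tfrac12\sigma^2\|v\|^2,$$
and iteration gives $\psi(v)\ge\sigma^2\|v\|^2$. For $y\in K\dual$, take
$\tau=y(e)$ and $v=y-\tau c$. We find that
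$$\sigma^2\|y-y(e)c\|^2\le1-y(e)^2\le1-y(x)^2.$$
So (iii) holds with $Z_x=\R c$. Since \eqref{e:2convex} is inherited by
$\ell_2$-powers, Lemma~\ref{l:criterion} applies. As $h\to\infty$, the integral
$\int_0^1w_y$ increases to
$$\cos\alpha+\int_{\cos\alpha}^1\frac{\sigma\,dt}{\sqrt{1-t^2}}
=\cos\alpha+\alpha\sin\alpha.$$

(b) The $\ell_2$-sum of copies of a uniformly convex space is uniformly convex
\cite{Da}. So $\ell_2(X)$ has a uniformly convex norm $|\cdot|$ with
$\|y\|\le|y|\le D\|y\|$ for some $D$. By uniform convexity, there is an integer
$N\ge1$ such that, for $1\le j\le N$, every convex subset of the shell
$\{(j-1)D/N<|y|\le jD/N\}$ has diameter at most $1/2$. Put
$$A=\frac1{1-2^{-N}},\qquad a_j=A(1-2^{-j}).$$
By Lemma~\ref{l:criterion}, it suffices to find a weighting of type $(A,2,N)$
whenever $K\dual$ is the unit ball of a finite-dimensional subspace of
$\ell_2(X)$.

Take $Y=K\dual\setminus\{0\}$. For $y$ in the $j$th shell, let $a_y=a_j$, and let
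$w_y(t)$ be $1$ for $|t|\le a_{j-1}$ and $2$ for $a_{j-1}<|t|\le a_j$. Condition
(i) holds because $2a_j-a_{j-1}=A$, and (ii) holds because $a_j\le1$. For
$x\in Q$, the convex set
$$S_j=\{y\in K\dual : |y|\le jD/N,\ y(x)>a_{j-1}\}$$
contains neither $0$ nor any point of an earlier shell. It therefore has diameter
at most $1/2$. Pick a point $c_j$ in each nonempty $S_j$, and let $Z_x$ be the
span of these points. If $w_y(y(x))=2$, then $\pm y\in S_j$ for some $j$ and some
sign, and $2(\pm y-c_j)\in K\dual$. This proves (iii), and so
$M(K)^{1/n}\ge2A/\pi>2/\pi$.
\end{proof}

\end{document}
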